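\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Mixed Hessians and the failure of the Lefschetz properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a form of degree $d$ in characteristic zero. The coranks of its mixed Hessians measure how far the Artinian Gorenstein algebra $A_f$ is from having the strong Lefschetz property. We determine, for every $d$, all the tables of coranks that occur when the number of variables is free: they are cut out by explicit inequalities of Macaulay type. If the classical Hessian has corank zero, the table is also realized by a smooth hypersurface whose equation is strictly Lorentzian. As a consequence, we classify the possible failures of the weak Lefschetz property and we show that the coranks of the higher Hessians are subject to no relation. In addition, we prove that every vanishing pattern of the higher Hessians already occurs in $O(\log\log d)$ variables.
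\end{abstract}

\maketitle

\section{Introduction}

The Hessian determinant of a form can vanish identically even if the form depends on all its variables. This was discovered by P. Gordan and M. Noether \cite{GN}, who also showed that at least five variables are needed. J. Watanabe \cite{W}, and then T. Maeno and Watanabe \cite{MW}, attached to a form $f$ of degree $d$ a Hessian $\hess^k_f$ of each order $k\le d/2$. They proved that the Artinian Gorenstein algebra $A_f$ has the strong Lefschetz property exactly when none of these Hessians is zero. R. Gondim and G. Zappal\`a \cite{GZ} extended the criterion by means of the mixed Hessian matrices, whose ranks are the ranks of all the maps
\[
\times L^r:[A_f]_i\longrightarrow [A_f]_{i+r},
\]
with $L$ a general linear form.

Many examples of degenerate Hessians are known. R. Stanley's algebra with $h$-vector $(1,13,12,13,1)$ and H. Ikeda's quintic in four variables are among the first (\cite{S1}, \cite{I}). Gondim \cite{G} constructed families of forms with a vanishing Hessian of prescribed order. B. Costa and Gondim \cite{CG} showed that the ranks of the mixed Hessians determine the generic Jordan type of $A_f$, and they used this to study the possible Jordan types in low degree and codimension. N. Altafi \cite{A} found necessary conditions on the ranks of the powers of an arbitrary linear form. These works lead to the following problem: which ranks can the mixed Hessians of a form have simultaneously? In other words, in which ways can a Gorenstein algebra fail the Lefschetz properties? To our knowledge, no answer valid in every degree has been given, not even a conjectural one.

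In this article, we solve this problem for the coranks, that is, for the dimensions $\delta_f(i,r)$ of the kernels of the above maps in the range $2i+r\le d$. We call these numbers the Lefschetz defects of $f$. We fix the degree and we leave the number of variables free. In Proposition \ref{necessary} we prove that the defects satisfy three families of conditions, and our main result, Theorem \ref{main}, says that there are no others. Moreover, smoothness of the hypersurface $V(f)$ imposes only the classical condition $\hess^1_f\neq0$, and the same is true of the strict Lorentzian property of P. Br\"and\'en and J. Huh \cite{BrH}. It follows that the coranks of the Hessians $\hess^k_f$, $1\le k<d/2$, can be prescribed at will (Corollary \ref{hessians}). We also obtain the complete list of the possible failures of the weak Lefschetz property (Corollary \ref{wlp}), and a description of the $h$-vectors compatible with given defects that is sharp up to a fixed shift (Corollary \ref{shift}).

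The forms that we use to prove Theorem \ref{main} are variants of the Nagata idealizations of \cite{S1} and of their higher order versions in \cite{CGIM}. The new point is to idealize a suitable lexicographic inverse system in all degrees at once, which allows an exact computation of every kernel. These forms involve many variables. If one only prescribes which Hessians vanish, we show in Theorem \ref{few} that $18\lceil\log_2\log_2d\rceil+6$ variables are enough.

\medskip

The article is organized as follows. In Section \ref{prelim} we define the Lefschetz defects and we relate them to mixed Hessians and to Jordan types. Section \ref{bounds} contains the necessary conditions. In Section \ref{construction} we construct forms with prescribed defects, and in Section \ref{classification} we state the classification and derive its consequences. Section \ref{fewvar} is devoted to vanishing patterns in few variables. We end with some comments on what remains open.

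\section{Lefschetz defects and mixed Hessians}\label{prelim}

In this section we set up the notation and we collect the basic facts used later. We work over an algebraically closed field $K$ of characteristic zero, and $d\ge3$ is an integer.

\subsection{Lefschetz defects}
Let $R$ be a polynomial ring over $K$ and let $S$ be the polynomial ring in the corresponding partial derivatives. We write $\varphi\circ f$ for the action of $\varphi\in S$ on $f\in R$. For $0\neq f\in R_d$ we put
\[
A=A_f=S/\Ann_S(f),\qquad D(f)=S\circ f\subset R,\qquad h_i=\dim A_i.
\]
The product $A_i\times A_{d-i}\to A_d\cong K$ is a perfect pairing, and $\varphi\mapsto\varphi\circ f$ is an isomorphism of $S$-modules from $A$ to $D(f)$ that sends $A_i$ to $D(f)_{d-i}$. Let
\[
\Omega_d=\{(i,r)\in\mathbb Z^2\mid i\ge0,\ r\ge1,\ 2i+r\le d\}.
\]

\begin{definition}
Let $L\in S_1$ be general. The \emph{Lefschetz defects} of $f$ are the numbers
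\[
\delta_f(i,r)=\dim\ker(\times L^r:A_i\to A_{i+r})=\dim\{G\in D(f)_{d-i}\mid L^r\circ G=0\},
\]
for $(i,r)\in\Omega_d$. We set $\delta_f(i,0)=0$ and $\ve_f(i,r)=\delta_f(i,r)-\delta_f(i,r-1)$.
\end{definition}

Thus $A$ has the strong Lefschetz property (SLP) if and only if $\delta_f=0$. If $\delta_f(i,1)=0$ for all $i<d/2$, then $A$ has the weak Lefschetz property (WLP).

Let $i\le k$ and $i+k\le d$. Given bases $\{\alpha_a\}$ of $A_i$ and $\{\beta_b\}$ of $A_k$, the \emph{mixed Hessian} of order $(i,k)$ is the matrix of forms $\Hess_f^{(i,k)}=(\alpha_a\beta_b\circ f)$. The \emph{$k$-th Hessian} is $\hess_f^k=\det\Hess_f^{(k,k)}$.

\begin{proposition}[\cite{W}, \cite{MW}, \cite{GZ}]\label{criterion}
For $(i,r)\in\Omega_d$ we have
\[
\delta_f(i,r)=h_i-\rank\Hess_f^{(i,d-i-r)}.
\]
In particular, for $k<d/2$, $\hess^k_f=0$ if and only if $\delta_f(k,d-2k)>0$.
\end{proposition}

\begin{proof}
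If $L$ has coefficient vector $a$ and $G\in R_r$, then $L^r\circ G=r!\,G(a)$. Hence the value at $a$ of $r!\Hess_f^{(i,d-i-r)}$ is the matrix of the pairing $(\alpha,\beta)\mapsto L^r\alpha\beta\circ f$, whose rank is that of $\times L^r:A_i\to A_{i+r}$.
\end{proof}

\begin{example}\label{classical}
(1) For Perazzo's cubic $f=z_0u^2+z_1uv+z_2v^2$ one has $\delta_f(1,1)=1$.

(2) Stanley's algebra is defined by the quartic $f=\sum_m z_m\,m$, where $m$ runs over the ten cubic monomials in $x_0,x_1,x_2$. The elements of $D(f)_3$ killed by $L^2$ all lie in $K[x_0,x_1,x_2]_3$, and this space is contained in $D(f)_3$. Therefore $\delta_f(1,1)=4$ and $\delta_f(1,2)=7$.
\end{example}

\subsection{Strings}
Let $M$ be a finite dimensional graded vector space with an operator $L$ of degree $1$ or $-1$. Then $M$ is a direct sum of Jordan blocks of $L$ spanned by homogeneous vectors. A block that occupies the degrees $a,a+1,\dots,b$ is called a \emph{string} $[a,b]$, and its \emph{center} is $(a+b)/2$. We say that $M$ is \emph{centered at} $\gamma$ if all its strings have center $\gamma$. In this case, if $L$ has degree $-1$,
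\begin{equation}\label{inj}
L^r\text{ is injective on }M_j\text{ whenever } r\le 2j-2\gamma.
\end{equation}
We will use the following form of the Clebsch--Gordan formula for $\mathfrak{sl}_2$.

\begin{lemma}\label{CG}
If $M$ is centered at $\gamma$ and $M'$ is centered at $\gamma'$, then $M\otimes M'$, with the operator $L\otimes1+1\otimes L'$, is centered at $\gamma+\gamma'$. In particular, if $m$ is a monomial and all the coefficients of $L\in S_1$ are nonzero, then $D(m)$ is centered at $\frac12\deg m$.
\end{lemma}

\begin{remark}\label{jordan}
The strings of a general $L$ on $A$ form the generic Jordan degree type of $A$. By duality, $[a,b]$ and $[d-b,d-a]$ occur equally often. The number $\ve_f(i,r)$ counts the strings $[a,i+r-1]$ with $a\le i$. So, for $a+b<d$, the multiplicity of $[a,b]$ is
\[
\ve_f(a,b-a+1)-\ve_f(a-1,b-a+2),
\]
where the second term is omitted if $a=0$. Hence knowing $\delta_f$ amounts to knowing all the strings whose center is not $d/2$. The $h$-vector then determines the remaining ones.
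\end{remark}

\section{Bounds for the Lefschetz defects}\label{bounds}

The aim of this section is to find the inequalities satisfied by the defects of every form. For $a\ge0$ and $p\ge1$, write $a=\binom{a_p}{p}+\dots+\binom{a_e}{e}$ with $a_p>\dots>a_e\ge e\ge1$, and put
\[
a^{\langle p\rangle}=\binom{a_p+1}{p+1}+\dots+\binom{a_e+1}{e+1},\qquad 0^{\langle p\rangle}=0.
\]
The function $a\mapsto a^{\langle p\rangle}$ is increasing, and $a\le a^{\langle p\rangle}$. We need both halves of Macaulay's theorem (see \cite[Section 4.2]{BH}).

\begin{theorem}\label{macaulay}
Let $p\ge1$.
\begin{itemize}
\item[(1)] If $B$ is a standard graded algebra over a field, then $\dim B_{p+1}\le(\dim B_p)^{\langle p\rangle}$.
\item[(2)] Let $\mathcal M$ be the set of the $a$ lexicographically smallest monomials of degree $p$ in $x_1,\dots,x_n$. The monomials of degree $p+1$ having all their divisors of degree $p$ in $\mathcal M$ are the $a^{\langle p\rangle}$ smallest ones.
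\end{itemize}
\end{theorem}

A sequence $(g_0,g_1,\dots)$ of nonnegative integers with $g_0=1$ and $g_{p+1}\le g_p^{\langle p\rangle}$ for all $p\ge1$ is called an \emph{$O$-sequence}.

\begin{definition}\label{admissible}
Let $\delta:\Omega_d\to\mathbb Z$ be a function. Put $\delta(i,0)=0$ and $\ve(i,r)=\delta(i,r)-\delta(i,r-1)$. We say that $\delta$ is \emph{admissible} if, for all $(i,r)\in\Omega_d$, we have $\ve(i,r)\ge0$ and
\begin{itemize}
\item[(a)] $\ve(i,r)=0$ if $i=0$;
\item[(b)] $\ve(i-1,r+1)\le\ve(i,r)$ if $i\ge1$;
\item[(c)] $\ve(i,r-1)\le\ve(i,r)^{\langle d-i-r+1\rangle}$ if $r\ge2$.
\end{itemize}
\end{definition}

A change of indices is convenient. The map $(i,r)\mapsto(p,j)=(d-i-r+1,\,d-i)$ is a bijection from $\Omega_d$ to the set of pairs with $d-j<p\le j\le d$. If we put $u(p,j)=\ve(i,r)$, conditions (a), (b) and (c) become
\begin{equation}\label{uconditions}
u(p,d)=0,\qquad u(p,j+1)\le u(p,j),\qquad u(p+1,j)\le u(p,j)^{\langle p\rangle},
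\end{equation}
whenever the terms are defined.

\begin{proposition}\label{necessary}
For every nonzero form $f$ of degree $d$, the function $\delta_f$ is admissible.
\end{proposition}

\begin{proof}
Let $y_0,\dots,y_N$ be the variables of $S$. We extend the scalars to $F=K(a_0,\dots,a_N)$, where the $a_k$ are indeterminates, and we take $L=\sum a_ky_k$. This does not change the generic ranks. The map $\times L^r:A_i\to A_{i+r}$ is the transpose of $\times L^r:A_{j-r}\to A_j$, where $j=d-i$. Hence $\delta_f(i,r)=h_j-\dim L^rA_{j-r}$, and the numbers $u(p,j)$ attached to $\delta_f$ are
\[
u(p,j)=\dim\ L^{j-p}A_p\,/\,L^{j-p+1}A_{p-1}.
\]
They are nonnegative. They vanish for $j=d$, because $L^d$ spans $A_d$. Multiplication by $L$ maps the quotient for $(p,j)$ onto the quotient for $(p,j+1)$, which gives the second condition in \eqref{uconditions}.

To prove the third one, we fix $j$, we put $I=\Ann_S(f)\otimes_KF$ and $S'=S\otimes_KF$, and we define
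\[
J_p=\{\varphi\in S'_p\mid L^{j-p}\varphi\in I\}+L\,S'_{p-1}\quad(p\le j),\qquad J_p=S'_p\quad(p>j).
\]
Then $\dim S'_p/J_p=u(p,j)$ whenever the latter is defined. We claim that $J=\bigoplus J_p$ is an ideal. Let $p<j$ and suppose that $L^{j-p}\varphi\in I$. Since $I$ is defined over $K$, it is stable under $\partial/\partial a_k$. Therefore
\[
L^{j-p-1}\Big((j-p)\,y_k\varphi+L\,\frac{\partial\varphi}{\partial a_k}\Big)\in I.
\]
As $j-p\neq0$ in $K$, we get $y_k\varphi\in J_{p+1}$ for every $k$, and the claim follows. We conclude by applying Theorem \ref{macaulay} (1) to $S'/J$.
\end{proof}

\begin{remark}
(1) The last step is the classical fact that the fundamental forms of a projective variety at a general point are closed under differentiation (see \cite{GH}), applied to the map $L\mapsto L^j\in A_j$.

(2) Condition (c) depends on $L$ being general, so it is not among the conditions of \cite{A}. For instance, take $f=x_0^d+x_1^d$ with $d\ge4$, and $L=\partial/\partial x_0$. On $A_1$ both $L$ and $L^2$ have a kernel of dimension one, which would violate (c).

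(3) In Example \ref{classical} (2) we have $\ve_f(1,1)=4=3^{\langle2\rangle}=\ve_f(1,2)^{\langle2\rangle}$, so (c) is an equality.
\end{remark}

\section{Forms with prescribed Lefschetz defects}\label{construction}

In this section we fix an admissible function $\delta$, with its associated numbers $u(p,j)$, and an integer $s\in\{1,2\}$. We construct a form whose defects agree with $\delta$ for all $i\ge s$. The value $s=1$ will give the general case, and the value $s=2$ will give smooth hypersurfaces.

We start with an inverse system. Choose an integer $n\ge1$ that is at least as large as all the $u(p,j)$. For $0\le p\le j\le d$ we define a set $\mathcal M(p,j)$ of monomials of degree $p$ in $x_1,\dots,x_n$ as follows:
\begin{itemize}
\item if $p\le d-j$, it consists of all of them;
\item if $p>d-j$, it consists of the $u(p,j)$ lexicographically smallest ones.
\end{itemize}
By \eqref{uconditions} and Theorem \ref{macaulay} (2), we have
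\begin{itemize}
\item[(M1)] $\mathcal M(p,j+1)\subset\mathcal M(p,j)$ for $p\le j<d$;
\item[(M2)] for $p<j$, the divisors of degree $p$ of an element of $\mathcal M(p+1,j)$ lie in $\mathcal M(p,j)$.
\end{itemize}
Let
\[
\mathcal O=\{x_0^{j-p}\mu\mid 0\le p\le j\le d-s,\ \mu\in\mathcal M(p,j)\},
\]
and let $U\subset K[x_0,\dots,x_n]$ be the span of $\mathcal O$. We write $y_k=\partial/\partial x_k$.

\begin{lemma}\label{U}
The space $U$ is closed under differentiation. Let $\ell\in K[y_0,\dots,y_n]_1$ have nonzero coefficient at $y_0$, and let $(i,r)\in\Omega_d$ with $i\ge s$. Then:
\begin{itemize}
\item[(1)] the kernel of $\ell^r$ on $U_{d-i}$ has dimension $\delta(i,r)$;
\item[(2)] if $\varphi\in K[y_0,\dots,y_n]_i$ and $\ell^r\varphi\circ U=0$, then $\varphi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $1\le k\le n$. The space $U$ is stable under $y_0$ by (M1), under $x_0\,\partial/\partial x_k$ by (M2), and under $y_k$ by (M1) and (M2) together. In particular, $U$ is invariant under the substitutions $x_k\mapsto x_k+t_kx_0$, which are the exponentials of the operators $\sum t_kx_0\,\partial/\partial x_k$. Such a substitution conjugates $y_0+\sum t_ky_k$ to $y_0$. So we may assume that $\ell=y_0$.

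(1) Put $j=d-i\le d-s$. The kernel is spanned by the monomials $x_0^{j-p}\mu\in\mathcal O$ with $j-r<p\le j$. Since $2i+r\le d$, these values of $p$ satisfy $p>i=d-j$. Hence the dimension of the kernel is
\[
\sum_{p=j-r+1}^{j}u(p,j)=\ve(i,1)+\dots+\ve(i,r)=\delta(i,r).
\]

(2) Put $j=i+r$, so that $j\le d-i\le d-s$. Every monomial of $y_0^r\varphi$ has degree $j$, and it has degree at most $i\le d-j$ in $y_1,\dots,y_n$. The corresponding monomial in $x_0,\dots,x_n$ therefore belongs to $\mathcal O$. Applying $y_0^r\varphi$ to it, we see that every coefficient of $\varphi$ is zero.
\end{proof}

For each $m\in\mathcal O$ we put $c(m)=d-\deg m\ge s$. We introduce new variables $z_{m,1},\dots,z_{m,c(m)}$, and we denote their product by $Z_m$. We also introduce three further variables $w_1,w_2,w_3$. Let $\mathcal V=\{w_1,w_2,w_3\}$ if $s=1$, and let $\mathcal V$ be the set of all the variables $x$, $z$ and $w$ if $s=2$. Given nonzero scalars $\lambda_v$, we consider the forms of degree $d$
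\begin{equation}\label{form}
f_0=\sum_{m\in\mathcal O}Z_m\,m,\qquad f=f_0+\sum_{v\in\mathcal V}\lambda_v\,v^d.
\end{equation}

\begin{proposition}\label{realization}
Let $f$ be as in \eqref{form}. Then $\delta_f(i,r)=\delta(i,r)$ for all $(i,r)\in\Omega_d$ with $i\ge s$.
\end{proposition}

\begin{proof}
For $\varphi\in S$, we denote by $\varphi_x\in K[y_0,\dots,y_n]$ the operator obtained by setting to zero the derivatives with respect to all the $z$'s and $w$'s. Let $L\in S_1$ have all its coefficients nonzero, and put $\ell=L_x$. By Lemma \ref{U} (1), it is enough to show that
\begin{equation}\label{kernels}
\{G\in D(f)_{d-i}\mid L^r\circ G=0\}=\{G\in U_{d-i}\mid \ell^r\circ G=0\}.
\end{equation}

Let $m\in\mathcal O$. No term of $f$ other than $Z_mm$ is divisible by $Z_m$. Indeed, if $s=1$ the powers in \eqref{form} only involve the $w$'s, and if $s=2$ the monomial $Z_m$ involves at least two variables. So, differentiating $f$ once with respect to each $z_{m,a}$, we obtain $m$. Hence $U\subset D(f)$. Since $L$ acts on $U$ as $\ell$, the right hand side of \eqref{kernels} is contained in the left hand side.

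Conversely, let $G=\varphi\circ f$, with $\varphi\in S_i$, and assume that $L^r\varphi\circ f=0$. We prove that $G\in U$ in three steps.

\smallskip
\noindent{\bf Step 1:} $\varphi_x=0$. We view $L^r\varphi\circ f$ as a polynomial in the $z$'s and $w$'s with coefficients in $K[x_0,\dots,x_n]$. By the previous paragraph, the coefficient of $Z_m$ is $\ell^r\varphi_x\circ m$. Thus $\ell^r\varphi_x\circ U=0$, and $\varphi_x=0$ by Lemma \ref{U} (2).

\smallskip
\noindent{\bf Step 2:} $G=\varphi\circ f_0$. We must show that $\varphi\circ v^d=0$ for every $v\in\mathcal V$. If $v$ is one of the $x$'s, this follows from Step 1. Otherwise, consider the monomial $v^{d-i-r}$, whose exponent satisfies $d-i-r\ge i\ge s$. It does not appear in any derivative of $f_0$. In fact, $f_0$ does not involve the $w$'s, and it has degree one in each $z$, while the $z$'s belong to $\mathcal V$ only when $s=2$. Nor does it appear in a derivative of the power of another variable. It follows that $L^r\varphi\circ v^d=0$. Since $L\circ v\neq0$ and $i+r\le d$, we get $\varphi\circ v^d=0$.

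\smallskip
\noindent{\bf Step 3:} $G\in U$. Let $E_m$ be the span of the divisors of $Z_m$ other than $1$ and $Z_m$, and put $N_m=E_m\otimes D(m)\subset R$. By Steps 1 and 2, $G$ belongs to the $S$-module
\[
W=U\oplus\bigoplus_{m\in\mathcal O}N_m.
\]
The quotient $W/U$ is the direct sum of the images of the $N_m$, and these are submodules. On the image of $N_m$, the operator $L$ acts as on a tensor product, where $E_m$ is regarded as the subquotient of $D(Z_m)$ obtained by removing the degrees $0$ and $c(m)$.

By Lemma \ref{CG}, $D(Z_m)$ is centered at $c(m)/2$. Removing the two extreme degrees shortens its longest string by one at each end and leaves the other strings unchanged. So $E_m$ is centered at $c(m)/2$, or it is zero. By Lemma \ref{CG} again, $W/U$ is centered at $d/2$. Since $r\le d-2i=2(d-i)-d$, we deduce from \eqref{inj} that $L^r$ is injective on $(W/U)_{d-i}$. Therefore $G\in U$, and \eqref{kernels} is proved.
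\end{proof}

\section{On the classification of the Lefschetz defects}\label{classification}

We can now state the classification. Following \cite{BrH}, a real form of degree $d$ is \emph{strictly Lorentzian} if all its coefficients are positive and all its partial derivatives of order $d-2$ are nondegenerate quadratic forms of signature $(+,-,\dots,-)$.

\begin{theorem}\label{main}
Let $d\ge3$ and let $\delta:\Omega_d\to\mathbb Z$ be a function.
\begin{itemize}
\item[(1)] There is a form $f$ of degree $d$ with $\delta_f=\delta$ if and only if $\delta$ is admissible. In this case $f$ can be chosen with rational coefficients and such that $V(f)$ is irreducible and normal.
\item[(2)] If $\delta$ is admissible, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\delta(1,d-2)=0$;
\item[(ii)] $\delta=\delta_f$ for a form $f$ such that $V(f)$ is smooth;
\item[(iii)] $\delta=\delta_f$ for a strictly Lorentzian form $f$ with rational coefficients.
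\end{itemize}
When they hold, there is a form satisfying both (ii) and (iii).
\end{itemize}
\end{theorem}

\begin{proof}
(1) The necessity is Proposition \ref{necessary}. Conversely, let $\delta$ be admissible and take the form \eqref{form} with $s=1$ and all $\lambda_v=1$. By Proposition \ref{realization}, $\delta_f$ and $\delta$ agree for $i\ge1$, and both vanish for $i=0$. The singular locus of $V(f)$ lies in $w_1=w_2=w_3=0$, so it has codimension at least two in $V(f)$. Hence $V(f)$ is irreducible and normal.

(2) If $V(f)$ is smooth, the partial derivatives of $f$ form a regular sequence. So they are algebraically independent, and $\hess_f^1\neq0$. If $f$ is strictly Lorentzian, its Hessian matrix is nonsingular at the coordinate points. By Proposition \ref{criterion}, each of (ii) and (iii) implies (i).

Assume (i). We use the construction of Section \ref{construction} with $s=2$, and we put
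\[
g=w_1^d-\sum_{v\in\mathcal V\setminus\{w_1\}}v^d,\qquad f=f_0+\lambda g.
\]
Let $e$ be a rational point with positive coordinates such that $g(e)>0$. The Hessian matrix of $g$ at $e$ is diagonal, of signature $(+,-,\dots,-)$. Choose a basis of rational vectors, all close to $e$. The derivatives of $g$ of order $d$ and of order $d-2$ along vectors of this basis are close to the corresponding derivatives along $e$. So $g$ is strictly Lorentzian in the coordinates defined by this basis.

Both smoothness and the strict Lorentzian property are open conditions, and $V(g)$ is smooth. Hence, for $\lambda\in\mathbb Q$ large, $V(f)$ is smooth and $f$ is strictly Lorentzian in the new coordinates. By Proposition \ref{realization}, $\delta_f$ and $\delta$ agree for $i\ge2$. They both vanish for $i=0$. Finally, they are nonnegative and nondecreasing in $r$, and $\delta_f(1,d-2)=\delta(1,d-2)=0$. So they both vanish for $i=1$.
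\end{proof}

\begin{example}
(1) For $d=4$, the possible pairs $(\delta_f(1,1),\delta_f(1,2))$ are the pairs $(a,a+b)$ with $b\ge0$ and $0\le a\le b^{\langle2\rangle}$.

(2) For $d=5$, put $a=\ve_f(1,1)$, $b=\ve_f(1,2)$, $c=\ve_f(1,3)$ and $e=\ve_f(2,1)$. The possible quadruples are the nonnegative solutions of
\[
a\le b^{\langle3\rangle},\qquad b\le c^{\langle2\rangle},\qquad b\le e.
\]
Smooth quintics give exactly the solutions with $a=b=c=0$.
\end{example}

In the next two corollaries we put $\kappa=\lfloor(d-1)/2\rfloor$. Note that if $d$ is even, the Hessian of order $d/2$ never vanishes, because it is the determinant of a perfect pairing.

\begin{corollary}\label{hessians}
For any nonnegative integers $c_1,\dots,c_\kappa$ there is a form $f$ of degree $d$ such that $\Hess^{(k,k)}_f$ has corank $c_k$ for $k=1,\dots,\kappa$. One can take $V(f)$ smooth if and only if $c_1=0$.
\end{corollary}

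\begin{proof}
Put $\ve(k,d-2k)=c_k$ for $1\le k\le\kappa$, and $\ve(i,r)=0$ for all other $(i,r)\in\Omega_d$. The left hand sides of (b) and (c) in Definition \ref{admissible} are then zero. So Theorem \ref{main} applies.
\end{proof}

\begin{corollary}\label{wlp}
Let $b_0,\dots,b_\kappa$ be nonnegative integers. The following conditions are equivalent:
\begin{itemize}
\item[(i)] there is a standard graded Artinian Gorenstein algebra $A$ of socle degree $d$ such that, for general $L$, the kernel of $\times L:A_i\to A_{i+1}$ has dimension $b_i$ for all $i\le\kappa$;
\item[(ii)] $b_0=0$ and $b_{i-1}\le b_i^{\langle d-i\rangle}$ for $1\le i\le\kappa$.
\end{itemize}
\end{corollary}

\begin{proof}
Every algebra as in (i) has the form $A_f$, and then $b_i=\ve_f(i,1)$. Conditions (c) and (b) give
\[
\ve_f(i-1,1)\le\ve_f(i-1,2)^{\langle d-i\rangle}\le\ve_f(i,1)^{\langle d-i\rangle},
\]
so (i) implies (ii). Conversely, assume (ii) and put $b_i=b_\kappa$ for $i>\kappa$. Define $\ve(0,r)=0$, and $\ve(i,r)=b_{i+r-1}$ for $i\ge1$. Conditions (a) and (b) are clear. Condition (c) follows from (ii) if $i+r-1\le\kappa$, and from the inequality $a\le a^{\langle p\rangle}$ otherwise. We conclude by Theorem \ref{main}.
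\end{proof}

By Remark \ref{jordan}, the $h$-vector and the defects together determine the generic Jordan degree type. To describe the $h$-vectors compatible with given defects we need a lemma, which will also be used in the next section.

\begin{lemma}\label{sum}
Let $f_1,\dots,f_M\in R_d$ and $1\le k<d/2$. Assume that the sum of the spaces $D(f_m)_k$ is direct, and put $f=\sum f_m$. Then $D(f)_j=\bigoplus_mD(f_m)_j$ for $k\le j\le d-k$, and
\[
\delta_f(i,r)=\sum_m\delta_{f_m}(i,r)\qquad\text{for all }(i,r)\in\Omega_d\text{ with }i\ge k.
\]
\end{lemma}

\begin{proof}
Differentiating a linear relation, we see by induction that the sum of the $D(f_m)_j$ is direct for every $j\ge k$. Let $k\le i\le d-k$. The map $S_i\to\bigoplus_m[A_{f_m}]_i$ is the transpose of the injection $\bigoplus_mD(f_m)_i\to R_i$, so it is surjective. Hence $D(f)_{d-i}=\bigoplus_mD(f_m)_{d-i}$. If $(i,r)\in\Omega_d$ and $i\ge k$, then $k\le d-i-r<d-i\le d-k$, and the formula for the defects follows.
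\end{proof}

\begin{corollary}\label{shift}
Let $\delta$ be admissible. There are integers $c_1,\dots,c_{\lfloor d/2\rfloor}$, depending only on $\delta$, with the following property. Let $h=(1,h_1,\dots,h_{d-1},1)$ be a symmetric vector of integers, and put $\Delta h_i=h_i-h_{i-1}$ for $1\le i\le d/2$.
\begin{itemize}
\item[(1)] If $h$ is the $h$-vector of a form with defects $\delta$, then the numbers $\Delta h_i+\delta(i-1,1)$, preceded by $1$, form an $O$-sequence.
\item[(2)] If the numbers $\Delta h_i-c_i$, preceded by $1$, form an $O$-sequence, then $h$ is the $h$-vector of a form with defects $\delta$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) These numbers are the values of the Hilbert function of $A_f/(L)$.

(2) Fix a form $f_1$ with defects $\delta$, and let $h'$ be its $h$-vector. Put $c_1=h'_1$, and $c_i=\Delta h'_i$ for $i\ge2$. By the theorem of Billera and Lee \cite{BL}, any $O$-sequence $(g_0,\dots,g_{\lfloor d/2\rfloor})$ is the $g$-vector of a simplicial $d$-polytope. By \cite{S2}, the cohomology ring of the associated toric variety is a standard graded Gorenstein algebra with the SLP. So there is a form $f_2$ of degree $d$ with $\delta_{f_2}=0$ whose $h$-vector $h''$ satisfies $\Delta h''_i=\Delta h_i-c_i$. Take $f_2$ in a new set of variables. By Lemma \ref{sum} with $k=1$, the form $f_1+f_2$ has defects $\delta$, and its $h$-vector has entries $h'_i+h''_i=h_i$ for $0<i<d$.
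\end{proof}

\section{Vanishing Hessians in few variables}\label{fewvar}

We call
\[
\Sigma(f)=\{k\mid 1\le k<d/2,\ \hess^k_f=0\}
\]
the \emph{vanishing pattern} of $f$. By Corollary \ref{hessians}, every subset of $\{1,\dots,\kappa\}$ is a vanishing pattern. In this section we show that very few variables are needed for this. We first observe that the defects in low degree can be removed without changing the others.

\begin{lemma}\label{powers}
Let $f\in R_d$ and $2\le k<d/2$, and assume that $h_k\le\dim R_k-\dim R_{k-1}$. Then there is $f'\in R_d$ such that $V(f')$ is smooth, $\delta_{f'}(i,r)=0$ for $i<k$, and $\delta_{f'}(i,r)=\delta_f(i,r)$ for $i\ge k$.
\end{lemma}

\begin{proof}
Let $q=\dim R_{k-1}$, and let $l_1,\dots,l_q\in R_1$ be general. The $k$-th powers of linear forms span $R_k$, so the hypothesis implies that the $l_a^k$ are linearly independent modulo $D(f)_k$. For the same reason, the $l_a^i$ span $R_i$ for each $i<k$. Put $f'=f+\sum\lambda_al_a^d$, with general $\lambda_a\in K$. The assertion for $i\ge k$ follows from Lemma \ref{sum}.

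Let $i<k$, and fix $L\in S_1$ with $L\circ l_a\neq0$ for all $a$. Consider the bilinear form $(\varphi,\psi)\mapsto L^{d-2i}\varphi\psi\circ f'$ on $S_i$. Its determinant is a polynomial in the $\lambda_a$. To see that it is not zero, choose a set of indices for which the $l_a^i$ form a basis of $R_i$. Put $\lambda_a=\lambda$ for these indices, and $\lambda_a=0$ for the others. The bilinear form becomes $B_0+\lambda B_1$, where $B_1$ is diagonal and nondegenerate in the dual basis. Hence $\delta_{f'}(i,d-2i)=0$, and so $\delta_{f'}(i,r)=0$ for all $r$. For $i=1$, the same specialization gives $f$ plus $\lambda$ times a Fermat form, which is smooth for general $\lambda$. Therefore $V(f')$ is smooth.
\end{proof}

\begin{lemma}\label{single}
For $1\le k<d/2$, there is a form of degree $d$ in at most six variables with vanishing pattern $\{k\}$.
\end{lemma}

\begin{proof}
Consider the Perazzo form of degree $2k+1$
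\[
g_0=z_0u^{2k}+z_1u^kv^k+z_2v^{2k}.
\]
For $k=3$, this form and the vanishing of its third Hessian appear in \cite{FMM}. The space $D(g_0)_{k+1}$ contains $K[u,v]_{k+1}$, on which no linear operator $L\in S_1$ is injective. So $\delta_{g_0}(k,1)>0$. The space $D(g_0)_k$ is contained in the span of $z_0u^{k-1}$, $z_2v^{k-1}$, $z_1K[u,v]_{k-1}$ and $K[u,v]_k$. Hence its dimension is at most $2k+3$, and $2k+3\le\binom{k+3}{3}$ for $k\ge2$.

Let $g=g_0$ if $k=1$, and let $g$ be obtained from $g_0$ by Lemma \ref{powers} if $k\ge2$. Then $\delta_g(k,1)>0$, and all the other defects of $g$ are zero. By Remark \ref{jordan}, the only strings of $A_g$ whose center is not $k+\frac12$ are of type $[k,k]$ or $[k+1,k+1]$, and both types occur.

Now put $f=x^{d-2k-1}g$, where $x$ is a new variable. The algebra $A_f$ is the tensor product of $A_g$ with a single string $[0,d-2k-1]$. By Lemma \ref{CG}, the strings of $A_f$ whose center is not $d/2$ are of type $[k,d-k-1]$ or $[k+1,d-k]$, and both types occur. Finally, $\delta_f(i,d-2i)>0$ if and only if there is a string $[a,b]$ with $a\le i\le b<d-i$. This happens exactly for $i=k$.
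\end{proof}

\begin{proposition}\label{eighteen}
Let $k\ge2$, and let $\Sigma$ be a nonempty set of at most $\binom{k+2}{2}$ integers in the interval $[k,d/2)$. Then there is a smooth hypersurface $V(f)\subset\PP^{17}$ of degree $d$ with $\Sigma(f)=\Sigma$.
\end{proposition}

\begin{proof}
We identify $R_1$ with $K^6\otimes K^3$. Choose vectors $p_m\in K^3$, for $m\in\Sigma$, whose $k$-th powers are linearly independent in $\operatorname{Sym}^kK^3$. By Lemma \ref{single}, there is a form $f_m$ of degree $d$ in the six variables $K^6\otimes p_m$ with $\Sigma(f_m)=\{m\}$. We have
\[
D(f_m)_k\subset\operatorname{Sym}^kK^6\otimes p_m^k\subset\operatorname{Sym}^kK^6\otimes\operatorname{Sym}^kK^3\subset R_k.
\]
So the sum of the spaces $D(f_m)_k$ is direct. By Lemma \ref{sum}, for $i\ge k$ the $i$-th Hessian of $\sum f_m$ vanishes if and only if $i\in\Sigma$. Moreover,
\[
\dim D\Big(\sum f_m\Big)_k\le\binom{k+5}{5}\binom{k+2}{2}\le\binom{k+16}{16}=\dim R_k-\dim R_{k-1}.
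\]
The second inequality reads $126\le153$ for $k=2$, and it follows for larger $k$ by induction, since $(k+6)(k+3)\le(k+17)(k+1)$. It remains to apply Lemma \ref{powers} to $\sum f_m$.
\end{proof}

\begin{theorem}\label{few}
Let $d\ge3$ and $\Sigma\subset\{1,\dots,\lfloor(d-1)/2\rfloor\}$. There is a form $f$ of degree $d$ in at most $18\lceil\log_2\log_2d\rceil+6$ variables with $\Sigma(f)=\Sigma$. If $1\notin\Sigma$, one can take $V(f)$ smooth.
\end{theorem}

\begin{proof}
If $\Sigma$ is empty, we take a Fermat form. Otherwise, put $k_0=2$ and $k_{a+1}=k_a+\binom{k_a+2}{2}$. Then $k_1=8$ and $k_{a+1}\ge k_a^2/2$, so $k_a\ge2\cdot2^{2^a}$ for all $a\ge1$. Hence the intervals $[k_a,k_{a+1})$, for $0\le a<\lceil\log_2\log_2d\rceil$, cover $\Sigma\setminus\{1\}$.

For each interval that meets $\Sigma$, Proposition \ref{eighteen} gives a smooth form in $18$ variables with vanishing pattern $\Sigma\cap[k_a,k_{a+1})$. If $1\in\Sigma$, Lemma \ref{single} gives a further form, in at most six variables, with vanishing pattern $\{1\}$. Let $f$ be the sum of all these forms, taken in disjoint sets of variables. By Lemma \ref{sum} with $k=1$, we get $\Sigma(f)=\Sigma$. Finally, a sum of smooth forms in disjoint variables is smooth.
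\end{proof}

\section{Final comments}

Theorem \ref{main} is a complete classification when the number of variables is free. If this number is fixed, there are further restrictions. For instance, by \cite{GN}, $\delta_f(1,d-2)=0$ for every form in at most four variables. We do not know which admissible functions occur in a given number of variables. We also do not know whether the bound in Theorem \ref{few} can be replaced by a constant independent of $d$.

Corollary \ref{shift} leaves a gap between its necessary and its sufficient condition. Closing it for every $\delta$ would give a characterization of all Gorenstein $h$-vectors, which we do not obtain here.

\end{document}
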